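\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{esint}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{cor}[lemma]{Corollary}

\title{The herringbone is not the ground state of a compressed\\ thin film on a compliant substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We consider the Kohn--Nguyen energy of an equibiaxially compressed elastic film bonded to a compliant substrate, at any fixed multiple of the buckling load above threshold. The minimal energy is an explicit constant plus an excess, which for a large film vanishes with a parameter $\kappa$ measuring the stiffness of the substrate. Among patterns which wrinkle the film uniformly, or which repeat in some direction after a bounded number of wavelengths, the least excess is of order $\kappa^{1/2}$, and the herringbone achieves it. We prove that the ground state does better: its excess lies between $\kappa^{2/3}$ and $\kappa^{3/5}|\ln\kappa|^6$. The upper bound comes from a weave of curved wrinkled bands which leaves more than half of the film planar.
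\end{abstract}

\section{Introduction}\label{intro}

A basic aim in the mathematical study of thin elastic sheets is to explain their wrinkling patterns by energy minimization. The usual first step is a scaling law for the minimal energy. Very different patterns can obey the same scaling law, and to tell them apart one has to resolve the energy more finely.

For a stretched film this was done by Bella \cite{Bella}. Starting from the scaling law of \cite{BK}, he subtracted the relaxed energy, wrote the remainder as a sum of squares, and characterized its prefactor in a model with a transition between a planar and a wrinkled region. The corresponding $\Gamma$-limit was found in \cite{BM}, and the annulus is treated in \cite{Marziani}. In all these problems the tension dictates the direction of the wrinkles.

In the present paper the direction is itself unknown. A stiff film on a soft substrate, compressed equally in all directions, wrinkles with a well-defined wavelength. Often the wrinkles form a \emph{herringbone}: they run in two perpendicular directions, which alternate in parallel strips. The standard explanation is that this pattern minimizes the energy. It rests on comparisons with a short list of competitors (stripes, checkerboards, hexagons), and on a theorem of Kohn and Nguyen \cite{KN}, who found the scaling law of the minimal energy and showed that a herringbone achieves it. To our knowledge it has remained open whether the herringbone is the ground state.

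We show that for a large film on a soft substrate it is not. After rescaling, the energy of \cite{KN} depends on the load, on the size $L$ of the film, and on a small parameter $\kappa$ which measures the resistance of the substrate to tangential displacements. The herringbone gives the correct leading term $\mathcal E_0$ of the minimal energy, so the competition is decided by the excess over $\mathcal E_0$. For large $L$ we prove the following.
\begin{itemize}
\item The herringbone has excess of order $\kappa^{1/2}$. This is optimal among all patterns in which wrinkles of comparable amplitude cover the film (as in a labyrinth), and among all patterns with a short period in at least one direction.
\item There is a pattern with excess at most $C\kappa^{3/5}|\ln\kappa|^6$, and no pattern has excess below $c\kappa^{2/3}$.
\end{itemize}
Hence a ground state has no short period, and it either contains large almost planar regions or concentrates its slope. We do not determine the exact exponent between $3/5$ and $2/3$. The results are asymptotic and concern global minimizers. They do not exclude that the herringbone is a local minimizer, or that it is optimal for moderate values of the parameters.

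The new pattern uses transitions of the kind studied in \cite{Bella}, where the length absorbed by the wrinkles vanishes linearly at their tips. The tips of one family of wrinkles can rest on the concave side of a second, slightly curved family. Along a curve of length $\ell$, such a junction costs about $\ell^{1/2}$, whereas a wall of the herringbone costs $\ell$. The main point is that these junctions can be assembled into a periodic pattern with no walls at all.

Let us comment on related mathematical work. Completing the square between the bending and substrate energies is a known device, see Bella and Kohn \cite{BK2} and Tobasco \cite{Tobasco}. The latter paper derives a leading-order $\Gamma$-limit for floating shells, with recovery sequences made of herringbones. It also reads the compatibility condition as a differential equation along straight crests. We use the same condition along curved crests, where it becomes a heat equation. Our lower bound for uniformly wrinkled patterns follows the entropy method for the Aviles--Giga functional \cite{JK,DKMO}. Even entropies for line fields are studied in \cite{GMPS}, and a quartic coercivity estimate of the kind we need is used in \cite{LP}.

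In the mechanics literature, the herringbone was compared with other periodic modes by Chen and Hutchinson \cite{CH} and by Cai et al.\ \cite{Cai}. It was simulated, together with labyrinths, by Huang, Hong and Suo \cite{HHS}, and analyzed asymptotically by Audoly and Boudaoud \cite{AB}. Aharoni et al.\ \cite{Aharoni} proposed to view wrinkles as a smectic liquid crystal whose domains are separated by walls. Our results support this picture for uniformly wrinkled films, and show that it can fail when the amplitude is free to vanish.

The paper is organized as follows. In Section~\ref{setting} we define the energy and state the results. In Section~\ref{heuristics} we write the excess as a sum of squares and explain the exponents. Sections~\ref{sect:ub} and~\ref{sect:lb} contain the upper and the lower bounds. The construction needs an amplitude for the curved bands (Theorem~\ref{thm:rho}), which we obtain from a scalar parabolic problem in Section~\ref{sect:scalar}. The last section proves a rigidity lemma used in one of the lower bounds.

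\medskip\noindent
{\bf Notation:} We write $\T_L=\R^2/L\Z^2$. On a torus, the norms $\|\cdot\|_p$ and the Fourier coefficients $\hat f(k)=\fint f e^{-ik\cdot x}$ refer to the normalized measure, and $[f]^2:=\sum_k|k||\hat f(k)|^2$. We set $a^\perp=(-a_2,a_1)$ and denote discs by $D_r(x)$. For a symmetric matrix field, $\inc M:=M_{11,22}-2M_{12,12}+M_{22,11}$; this operator annihilates symmetric gradients $e(w)$. We fix a radial mollifier $\varphi$, supported in $D_1(0)$, which is the square of a smooth function, and put $\varphi_r=r^{-2}\varphi(\cdot/r)$. Constants, including those in $\lesssim$, $\sim$ and $O(\cdot)$, may depend on the load $\eta$, but never on $\kappa$ or $L$.

\section{Setting and the main results}\label{setting}

Consider a film of thickness $h$ with misfit $\bar\eta>0$, and with periodic in-plane and out-of-plane displacements $W$ and $U$. Following \cite{KN}, its energy per unit area is
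\begin{equation}\nonumber
\alpha_mh\fint\Big|e(W)+\frac12\nabla U\otimes\nabla U-\bar\eta I\Big|^2+h^3\fint|\nabla^2U|^2+\alpha_s\big([W]^2+[U]^2\big).
\end{equation}
Here $\alpha_m$ is a constant of order one, and $\alpha_s$ is the ratio of the stiffness of the substrate to that of the film. We measure lengths in units of $\lambda=h(2/\alpha_s)^{1/3}$ and strains in units of $\eta_*=h^2/(\alpha_m\lambda^2)$, so that $W=\lambda\eta_*w$, $U=\lambda\eta_*^{1/2}u$ and $\bar\eta=\eta_*\eta$. Dividing by $\alpha_mh\eta_*^2$, we obtain
\begin{equation}\label{energy}
E_{\kappa,L}(w,u):=\fint_{\T_L}\Big(\Big|e(w)+\frac12\nabla u\otimes\nabla u-\eta I\Big|^2+|\nabla^2u|^2\Big)\ud x+2[u]^2+\kappa[w]^2,
\end{equation}
where $\kappa=2\eta_*=2^{1/3}\alpha_s^{2/3}/\alpha_m$. We minimize over $w\in H^1(\T_L;\R^2)$ and $u\in H^2(\T_L)$. Minimizers exist by the direct method.

The buckling threshold is $\eta=3$. Throughout the paper $\eta>3$ is fixed, $0\le\kappa\le1$ and $L\ge10$. We define
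\begin{equation}\nonumber
\gamma:=\eta-3,\qquad \mathcal E_0:=12\eta-18,\qquad F_{\kappa,L}:=E_{\kappa,L}-\mathcal E_0 .
\end{equation}
The case $\kappa=0$ is the common model in which tangential tractions are neglected.

\begin{theorem}\label{thm1}
There are constants $0<c<C$ such that, whenever $\omega:=\kappa^{3/5}+L^{-3/2}\le1/2$,
\begin{equation}\nonumber
c\,\big(\kappa^{2/3}+L^{-2}\big)\le\min F_{\kappa,L}\le C\,\omega\,|\ln\omega|^6 .
\end{equation}
\end{theorem}

For $\Lambda\ge1$, let $\mathcal H_\Lambda$ be the set of all $(w,u)$ with at least one of the following properties:
\begin{itemize}
\item[(U)] $u$ is \emph{uniformly wrinkled}: $|\nabla u|\le\Lambda$ a.e., and $\fint_{D_\Lambda(x)}|\nabla u|^2\ge\Lambda^{-1}$ for every $x$;
\item[(P)] $u$ has a \emph{short period}: $u(\cdot+b)=u$ for some $b\in\R^2$ with $0<|b|\le\Lambda$.
\end{itemize}
Condition (U) involves no symmetry. Condition (P) puts no restriction on the amplitude, or on the behavior of $u$ in the direction transversal to $b$.

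\begin{theorem}\label{thm2}
For every $\Lambda\ge1$ there is $c_\Lambda>0$ such that
\begin{equation}\nonumber
F_{\kappa,L}(w,u)\ge c_\Lambda\big(\kappa^{1/2}+L^{-1}\big)\qquad\text{for all }(w,u)\in\mathcal H_\Lambda .
\end{equation}
Conversely, there is a herringbone with $F_{\kappa,L}\le C(\kappa^{1/2}+L^{-1})$ which satisfies both {\rm(U)} and {\rm(P)}, with $\Lambda$ depending only on $\eta$.
\end{theorem}

Since $\omega\le2(\kappa^{1/2}+L^{-1})^{6/5}$, the two theorems give at once:

\begin{cor}\label{cor}
For every $\Lambda\ge1$,
\begin{equation}\nonumber
\frac{\min F_{\kappa,L}}{\inf_{\mathcal H_\Lambda}F_{\kappa,L}}\to0\qquad\text{as }\kappa+L^{-1}\to0 .
\end{equation}
In particular, if $\kappa+L^{-1}$ is small enough, no minimizer of $E_{\kappa,L}$ satisfies {\rm(U)} or {\rm(P)}.
\end{cor}

We now describe the pattern behind Theorem~\ref{thm1}. Let $J(x_1,x_2)=(4-x_2,x_1)$ be the rotation by $\pi/2$ about the center of the square $[0,4]^2$. Let $\Gamma$ be the group generated by $J$ and the reflections in the sides of this square. It contains the translations by $8\Z^2$ as a subgroup of index $16$. For large $R$ put
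\begin{equation}\nonumber
z:=(0,1+R),\qquad n(x):=\frac{x-z}{|x-z|},\qquad\delta(x):=R-\big|(|x_1|,x_2)-Jz\big|,
\end{equation}
and define the \emph{band}
\begin{equation}\nonumber
B:=\big\{x\in\R^2:\ R<|x-z|<Re^{1/(2R)},\ \delta(x)>0\big\}.
\end{equation}
It is a piece of an annulus, is symmetric in $x_1$, and converges to $(-3,3)\times(\frac12,1)$ as $R\to\infty$. The function $\delta$ measures the distance to its two ends.

The images of $B$ under $\Gamma$ form eight bands in $\T_8$. Inside $[0,4]^2$ they converge to the pinwheel
\begin{equation}\label{pinwheel}
(0,3)\times(\tfrac12,1),\qquad(3,\tfrac72)\times(0,3),\qquad(1,4)\times(3,\tfrac72),\qquad(\tfrac12,1)\times(1,4).
\end{equation}
Each end of a band lies on the inner circle of another band. For example, the right end of $B$ lies on the inner circle of $JB$.

Given a function $\rho$ on $B$ which is even in $x_1$, let $M_\rho$ be the matrix field on $\T_8$ which equals $\rho\,n\otimes n$ in $B$, is invariant under $\Gamma$ as a tensor field, and vanishes outside the bands.

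\begin{theorem}\label{thm:rho}
For every sufficiently large $R$ there is a smooth function $\rho\ge0$ on $B$, even in $x_1$, such that
\begin{gather}
\rho(x)\le CR^2\delta(x),\qquad|\nabla\rho(x)|\le\frac{CR^3}{\dist(x,\partial B)}\qquad\text{for }x\in B,\label{rho1}\\
\fint_{\T_8}M_\rho=I,\qquad|\langle\inc M_\rho,\psi\rangle|\le Ce^{-R/32}\|\psi\|_\infty\quad\text{for }\psi\in C^\infty(\T_8),\label{rho2}
\end{gather}
where $C$ does not depend on $R$.
\end{theorem}

\section{Rewriting the energy and some heuristics}\label{heuristics}

\begin{lemma}\label{lm:squares}
Let $\varepsilon:=e(w)+\frac12\nabla u\otimes\nabla u-\gamma I$ and $p(r):=r(r+2)(r-1)^2$. Then
\begin{equation}\label{squares}
F_{\kappa,L}(w,u)=\|\varepsilon\|_2^2+\sum_kp(|k|)\,|\hat u(k)|^2+\kappa[w]^2,
\end{equation}
and
\begin{equation}\label{pbounds}
r^2(r-1)^2\le p(r)\le(r^2-1)^2\qquad\text{for }r\ge0.
\end{equation}
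\end{lemma}

\begin{proof}
Since $w$ is periodic,
\begin{equation}\label{trace}
\fint\tr\varepsilon=\tfrac12\|\nabla u\|_2^2-2\gamma .
\end{equation}
Hence the membrane term in \eqref{energy} equals $\|\varepsilon-3I\|_2^2=\|\varepsilon\|_2^2-3\|\nabla u\|_2^2+\mathcal E_0$. It remains to note that $r^4+2r-3r^2=p(r)$ and $r^2\le r(r+2)\le(r+1)^2$.
\end{proof}

\begin{remark}
From now on we use only \eqref{squares} and \eqref{pbounds}, and only up to constant factors. With adjusted values of the threshold and of $\mathcal E_0$, the results therefore hold for an isotropic film with any Poisson ratio in $(-1,1)$. They also hold for a Winkler foundation, where $2[u]^2$ is replaced by $\|u\|_2^2$ and $p(r)=(r^2-1)^2$.
\end{remark}

Both the upper and the lower bounds rely on the tensor
\begin{equation}\label{defT}
T[u]:=\frac12\nabla u\otimes\nabla u-e\Big(\frac18\nabla(u^2)\Big)=\frac14\big(\nabla u\otimes\nabla u-u\nabla^2u\big).
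\end{equation}
It records the length absorbed by the wrinkles, with the fast oscillation removed. Indeed, for $u=a\cos\theta$ a direct computation gives
\begin{equation}\label{wave}
\begin{aligned}
4T[u]&=a^2\,\nabla\theta\otimes\nabla\theta+a^2\sin\theta\cos\theta\,\nabla^2\theta+\cos^2\theta\,(\nabla a\otimes\nabla a-a\nabla^2a),\\
\Delta u+u&=\big(\Delta a+a(1-|\nabla\theta|^2)\big)\cos\theta-(2\nabla a\cdot\nabla\theta+a\Delta\theta)\sin\theta .
\end{aligned}
\end{equation}
We will also use that for a symmetric matrix $S$ and a unit vector $\nu$,
\begin{equation}\label{decomp}
S=\sym\big((2S\nu-(\nu\cdot S\nu)\nu)\otimes\nu\big)+(\nu^\perp\cdot S\nu^\perp)\,\nu^\perp\otimes\nu^\perp .
\end{equation}

The rest of this section is heuristic. By \eqref{squares} and \eqref{wave}, a good pattern should have $T\approx\gamma\rho\,n\otimes n$, where $n=\nabla\theta$ is a unit vector and $\rho\,n\otimes n-I$ is the symmetric gradient of a periodic field. Thus the direction $n$ must vary. If it does so on a length scale $\ell$, the term $\kappa[w]^2$ is of order $\kappa\ell$. In a herringbone the direction changes across walls of unit width, which cost $\ell^{-1}$ per unit area. Optimizing $\ell^{-1}+\kappa\ell$ gives $\kappa^{1/2}$.

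If the crests are concentric circles, then in polar coordinates $(r,\vartheta)$
\begin{equation}\nonumber
\inc(\rho\,n\otimes n)=r^{-2}\rho_{,\vartheta\vartheta}-r^{-1}\rho_{,r}.
\end{equation}
This is a heat operator in which the radius plays the role of time. Where crests end and $\rho$ vanishes linearly, it produces a positive line measure. Where $\rho$ jumps up across the innermost crest, it produces a negative one. The two cancel if the heat leaving one band is the initial datum of the next. The same equation governs bending moments in a system of beams, and the arrangement \eqref{pinwheel} is borrowed from the reciprocal frames of structural engineering, in which every beam rests on two others.

Smoothing the jump of $\rho$ over a width $d\ell$ costs $(d\ell^2)^{-1}$ per unit area. It also creates a strain of size $d$ on an area fraction $d$. For $d=\ell^{-1/2}$ the total is $\ell^{-3/2}+\kappa\ell$, which gives $\kappa^{3/5}$.

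\section{Upper bounds}\label{sect:ub}

If $w$ has period $O(\ell)$ in both variables, then $[w]^2\lesssim\ell\|\nabla w\|_2^2$, and Lemma~\ref{lm:squares} gives
\begin{equation}\label{ubform}
F_{\kappa,L}(w,u)\lesssim\|\varepsilon\|_2^2+\|\Delta u+u\|_2^2+\kappa\ell\|\nabla w\|_2^2 .
\end{equation}

We first prove the upper bound in Theorem~\ref{thm1}. Since $F_{\kappa,L}(0,0)=2\gamma^2$, we may assume that $\omega$ is small. As $\omega^{-2/3}\le L$, there is $\ell\sim\omega^{-2/3}$ such that $L/(8\ell)$ is an integer. We set
\begin{equation}\nonumber
d:=\ell^{-1/2},\qquad R:=24\ln\ell,
\end{equation}
and take $\rho$ from Theorem~\ref{thm:rho}, extended by zero to $\R^2$.

\subsection{Definition of $(w,u)$}

\begin{lemma}\label{lm:A}
There is a Lipschitz function $A$, even in $x_1$ and supported in $\{\dist(\cdot,B)\le d,\ \delta\ge4d\}$, such that $0\le A\lesssim R$ and
\begin{equation}\label{Aest}
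\int|\nabla A|^2\lesssim\frac{R^4}{d},\qquad\int\big|A^2\,n\otimes n-(\rho\,n\otimes n)*\varphi_d\big|^2\lesssim R^6d^3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\osc(x):=\fint_{D_d(x)}|\rho(y)-\rho(x)|\ud y$. We use the first bound in \eqref{rho1} within distance $2d$ of $\partial B$, and the second one in the rest of $B$. This gives
\begin{equation}\label{osc}
\osc\lesssim R^2,\qquad\int\osc\lesssim R^2d+R^3d\,|\ln d|\lesssim R^4d .
\end{equation}
Put $\bar\rho:=\rho*\varphi_d$. Then $|\bar\rho-\rho|\lesssim\osc$ and $\nabla\bar\rho(x)=\int(\rho(y)-\bar\rho(x))\nabla\varphi_d(x-y)\ud y$. Since $|\nabla\varphi|^2\lesssim\varphi$, the Cauchy--Schwarz inequality yields
\begin{equation}\nonumber
|\nabla\bar\rho(x)|^2\lesssim\Big(\int|\rho(y)-\bar\rho(x)|\varphi_d(x-y)\ud y\Big)\,d^{-2}\fint_{D_d(x)}|\rho(y)-\bar\rho(x)|\ud y\lesssim\bar\rho(x)\,d^{-2}\osc(x).
\end{equation}
Hence $\sqrt{\bar\rho}$ is Lipschitz and $\int|\nabla\sqrt{\bar\rho}|^2\lesssim R^4/d$.

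We define $A:=\chi\sqrt{\bar\rho}$ with $\chi:=\min\{1,(\delta/d-4)_+\}$. The part of the support of $\bar\rho$ where $\delta\le5d$ has area $O(d)$, and there $\bar\rho\lesssim R^2d$ by \eqref{rho1}. Therefore $\int\bar\rho|\nabla\chi|^2\lesssim R^2$ and $\int|A^2-\bar\rho|^2\lesssim R^4d^3$. In particular, the first estimate in \eqref{Aest} holds.

With $N:=n\otimes n$ we have
\begin{multline}\nonumber
\big((\rho N)*\varphi_d-\bar\rho N\big)(x)=\int\big(\rho(y)-\rho(x)\big)\big(N(y)-N(x)\big)\varphi_d(x-y)\ud y\\
+\rho(x)\,(N*\varphi_d-N)(x).
\end{multline}
Near $B$ the derivatives of $N$ are bounded, and $\varphi$ is even. So the right-hand side is $O(d\osc+d^2\rho)$. By \eqref{osc} its square has integral $O(R^6d^3)$, which proves the second estimate.
\end{proof}

Let $B':=\{\dist(\cdot,B)\le2d,\ \delta\ge3d\}$. We claim that distinct images of $B'$ under $\Gamma$ are disjoint. By \eqref{pinwheel} and symmetry, for large $R$ and small $d$ it suffices to consider $B'$ and $JB'$. We have $|x-Jz|\le R-3d$ on $B'$ and $|x-Jz|\ge R-2d$ on $JB'$, which proves the claim.

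The function $a:=A(\cdot/\ell)*\varphi$ is supported in $\ell B'$, because $1/\ell\le d$. By Lemma~\ref{lm:A},
\begin{equation}\label{aest}
|a|+|\nabla a|+|\nabla^2a|\lesssim R,\qquad\int|\nabla a|^2+|\nabla^2a|^2+|a-A(\cdot/\ell)|^2\lesssim\frac{R^4}{d}.
\end{equation}
We set
\begin{equation}\nonumber
u(x):=2\sqrt\gamma\,a(x)\cos|x-\ell z|\qquad\text{for }x\in\ell B'.
\end{equation}
We extend $u$ to the other bands so that $u(\ell\,\cdot)$ is $\Gamma$-invariant, and by zero elsewhere. Then $u$ is smooth and $8\ell$-periodic. The bands cover about $3/8$ of the area, and the rest of the film is planar.

To define $w$, let $\bar M:=M_\rho*\varphi_d$. For $k\ne0$ we apply \eqref{decomp} to the Fourier coefficient $S$ of $\bar M$ at $k$, with $\nu=k/|k|$. The first term in \eqref{decomp} is the Fourier coefficient of a symmetric gradient. By \eqref{rho2}, the second term has norm
\begin{equation}\nonumber
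|k|^{-2}\big|\widehat{\inc\bar M}(k)\big|\lesssim|k|^{-2}e^{-R/32}.
\end{equation}
Since $\fint\bar M=I$ and $|\bar M|\lesssim R^2$, we obtain $\bar w\in H^1(\T_8;\R^2)$ with
\begin{equation}\label{wbar}
\|e(\bar w)+\bar M-I\|_2^2\lesssim e^{-R/16}=\ell^{-3/2},\qquad\|\nabla\bar w\|_2^2\lesssim R^4 .
\end{equation}
Finally we put
\begin{equation}\nonumber
w(x):=\gamma\ell\,\bar w(x/\ell)-\tfrac18\nabla(u^2)(x).
\end{equation}

\subsection{Estimating $F_{\kappa,L}(w,u)$}

On $\ell B'$ the phase $\theta=|x-\ell z|$ satisfies $\nabla\theta=n(\cdot/\ell)$ and $|\nabla^2\theta|\lesssim1/\ell$. Hence \eqref{wave} and \eqref{aest} give there
\begin{align*}
\big|T[u]-\gamma(A^2n\otimes n)(\cdot/\ell)\big|&\lesssim R^2/\ell+R\big(|\nabla a|+|\nabla^2a|+|a-A(\cdot/\ell)|\big),\\
|\Delta u+u|&\lesssim R/\ell+|\nabla a|+|\nabla^2a| .
\end{align*}
Summing over the eight bands in a period cell and using \eqref{Aest} and \eqref{aest}, we get
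\begin{equation}\nonumber
\big\|T[u]-\gamma\bar M(\cdot/\ell)\big\|_2^2+\|\Delta u+u\|_2^2\lesssim R^6\Big(d^3+\frac1{d\ell^2}\Big)\lesssim R^6\ell^{-3/2}.
\end{equation}
By \eqref{defT}, $\varepsilon=\gamma\,e(\bar w)(\cdot/\ell)+T[u]-\gamma I$, so \eqref{wbar} implies $\|\varepsilon\|_2^2\lesssim R^6\ell^{-3/2}$. Moreover $\|\nabla w\|_2^2\lesssim R^4$. Since $\kappa\le\omega^{5/3}$, we conclude from \eqref{ubform} that
\begin{equation}\nonumber
F_{\kappa,L}(w,u)\lesssim R^6\big(\ell^{-3/2}+\kappa\ell\big)\lesssim\omega|\ln\omega|^6 .
\end{equation}
This is the upper bound in Theorem~\ref{thm1}.

\subsection{The herringbone}

For the second part of Theorem~\ref{thm2} we use a version of the construction in \cite{KN}. Choose $\ell\ge5$ with $\ell\sim\min\{\kappa^{-1/2},L\}$ and $L/\ell\in\mathbb N$. Choose $k_0\in\frac{2\pi}L\Z$ with $|k_0-2^{-1/2}|\le\pi/L$. Let $Z$ be the $\ell$-periodic sawtooth with slopes $\pm1$, mollified on the unit scale, and set
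\begin{equation}\nonumber
u:=\frac{2\sqrt\gamma}{k_0}\cos\big(k_0(x_2+Z(x_1))\big),\qquad w:=-2\gamma Z(x_1)\,e_2-\tfrac18\nabla(u^2).
\end{equation}
Where $Z'$ is locally constant, \eqref{wave} gives $\varepsilon=0$ and $|\Delta u+u|\lesssim1/L$. The remaining set has area fraction $O(1/\ell)$, and $\varepsilon$, $\Delta u+u$ and $\nabla w$ are bounded everywhere. So by \eqref{ubform},
\begin{equation}\nonumber
F_{\kappa,L}(w,u)\lesssim\ell^{-1}+\kappa\ell\lesssim\kappa^{1/2}+L^{-1}.
\end{equation}
The function $u$ has bounded gradient and period $2\pi/k_0$ in $x_2$, and the mean of $u_{,2}^2$ over each such period is $2\gamma$. Hence (U) and (P) hold.

\section{Lower bounds}\label{sect:lb}

Let $(w,u)$ be admissible. We write $F:=F_{\kappa,L}(w,u)$, and we may assume that $F\le1$.

\subsection{An elliptic system for $T$}

Fix $\phi\in C_c^\infty((\frac14,4);[0,1])$ with $\phi=1$ on $[\frac12,2]$. We define $v$, $g$ and $T$ by
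\begin{equation}\nonumber
\hat v(k):=\phi(|k|)\hat u(k),\qquad g:=\Delta v+v,\qquad T:=T[v].
\end{equation}
By \eqref{squares}, \eqref{pbounds} and \eqref{trace},
\begin{equation}\label{basic}
\|\nabla u\|_2+\|v\|_2+\|\nabla v\|_2\lesssim1,\qquad\|\varepsilon\|_2+\|\nabla(u-v)\|_2+\|g\|_2+\|\nabla g\|_2\lesssim\sqrt F .
\end{equation}
With $r:=\varepsilon+\frac12(\nabla v\otimes\nabla v-\nabla u\otimes\nabla u)$, the definition \eqref{defT} gives
\begin{equation}\label{system}
T-\gamma I=r-e(w)-\tfrac18\nabla^2(v^2),\qquad\Div T=\tfrac14(g\nabla v-v\nabla g).
\end{equation}
Let $k\neq0$ and $\nu=k/|k|$. The first equation shows that $\nu^\perp\cdot\hat T(k)\nu^\perp=\nu^\perp\cdot\hat r(k)\nu^\perp$, while $\hat T(k)\nu=-i|k|^{-1}\widehat{\Div T}(k)$. By \eqref{decomp},
\begin{equation}\label{repr}
\hat T(k)=|k|^{-1}m_1(\nu)\,\widehat{\Div T}(k)+m_0(\nu)\,\hat r(k),
\end{equation}
with linear maps $m_0,m_1$ depending smoothly on $\nu$. Note also that $\hat T(k)=0$ for $|k|>8$.

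Next, direct computation gives the pointwise identities
\begin{equation}\label{ident}
\begin{gathered}
\inc T=-\det\nabla^2v,\qquad T_{i1,2}-T_{i2,1}=\tfrac12\big(\nabla^2v\,\nabla^\perp v\big)_i,\\
16\det T=v^2\det\nabla^2v-v\,\nabla^\perp v\cdot\nabla^2v\,\nabla^\perp v .
\end{gathered}
\end{equation}
They show that $T$ is almost of rank one wherever it varies slowly:
\begin{equation}\label{rankone}
|\det T|\lesssim\big(v^2+|\nabla v|^2\big)\big(|\nabla T|+|\nabla^2T|\big).
\end{equation}

\subsection{Arbitrary deformations}

We prove the lower bound in Theorem~\ref{thm1}. We use the periodic form of the Mikhlin--H\"ormander theorem (cf.\ \cite{Stein}): a Fourier multiplier with $m(0)=0$ and $|\nabla^jm(k)|\le C_j|k|^{-j}$ for all $j\ge0$ and $k\ne0$ maps $L^1(\T_L)$ to the weak space $L^{1,\infty}(\T_L)$. By scaling, the bound does not depend on $L$.

Let $\ell_0:=\min\{\kappa^{-1/3},L\}\ge1$, and suppose that $F\le\epsilon^2\ell_0^{-2}$ for some $\epsilon\in(0,1)$. We must show that $\epsilon\gtrsim1$.

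Put $\ell:=\epsilon^{-1/2}\ell_0$. Let $\Pi$ be the multiplier $\chi(\ell k)$, where $\chi\in C_c^\infty(D_1(0))$ is radial and equal to $1$ near $0$. By \eqref{basic} and \eqref{system}, $\|r\|_1+\|\Div T\|_1\lesssim\sqrt F$. Since $\hat T$ has bounded support, \eqref{repr} implies
\begin{equation}\nonumber
\|\nabla T\|_{1,\infty}+\|\nabla^2T\|_{1,\infty}\lesssim\sqrt F\le\epsilon,\qquad\|T-\Pi T\|_{1,\infty}\lesssim\ell\sqrt F\le\epsilon^{1/2}.
\end{equation}
The first equation in \eqref{system} gives
\begin{equation}\nonumber
\|\Pi T-\gamma I\|_1\lesssim\sqrt F+\|\Pi\nabla w\|_2+\ell^{-2}\lesssim\epsilon .
\end{equation}
Indeed, if $\ell_0=L$ then $\Pi\nabla w=0$, and otherwise $\|\Pi\nabla w\|_2^2\lesssim[w]^2/\ell\le F/(\kappa\ell)\le\epsilon^2$.

By these estimates, \eqref{basic} and Chebyshev's inequality, there is a point at which
\begin{equation}\nonumber
|T-\gamma I|\lesssim\epsilon^{1/2},\qquad|\nabla T|+|\nabla^2T|\lesssim\epsilon,\qquad v^2+|\nabla v|^2\lesssim1 .
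\end{equation}
At this point \eqref{rankone} yields $\gamma^2\lesssim\epsilon^{1/2}$, as required.

\subsection{Uniformly wrinkled deformations}

We prove the lower bound in Theorem~\ref{thm2} under assumption (U). In the rest of Section~\ref{sect:lb}, constants may depend on $\Lambda$.

\medskip
{\bf Step 1: The defect.} The function $v$ is a convolution of $\nabla u$ with a fixed Schwartz kernel. So $v$ and each of its derivatives are bounded. By \eqref{basic} and \eqref{system} we get $\|r\|_2+\|\Div T\|_2\lesssim\sqrt F$, and then \eqref{repr} gives $\|\nabla T\|_2+\|\nabla^2T\|_2\lesssim\sqrt F$. Moreover,
\begin{equation}\label{trT}
4\tr T=|\nabla v|^2+v^2-vg\ge|\nabla u|^2-C|\nabla(u-v)|-C|g| .
\end{equation}
We average \eqref{trT} over the discs $D_\Lambda(x)$ and use (U). The averaging changes $\tr T$ by $O(\|\nabla T\|_2)$ in $L^2$, so $\|(\Lambda^{-1}-4\tr T)_+\|_2\lesssim\sqrt F$. Consequently the function
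\begin{equation}\nonumber
\dd:=|g|+|\nabla g|+|\nabla T|+|\nabla^2T|+(\Lambda^{-1}-4\tr T)_+
\end{equation}
satisfies
\begin{equation}\label{defect}
\|\dd\|_2^2\lesssim F,\qquad\dd+|\nabla\dd|\lesssim1 .
\end{equation}

\medskip
{\bf Step 2: The phase.} Let $\Omega:=\{\dd<3c_0\}$, where $c_0>0$ is a small constant. In $\Omega$ we have $\tr T\gtrsim1$, and $|\det T|\lesssim\dd$ by \eqref{rankone}. Thus $T$ has one eigenvalue of order one and one of size $O(\dd)$.

In this subsection $n$ denotes a unit eigenvector for the larger eigenvalue. It is defined up to sign and can locally be chosen smooth. In $\Omega$ we have
\begin{equation}\label{nest}
T=(\tr T)\,n\otimes n+O(\dd),\qquad|\nabla n|+|\nabla^2n|\lesssim\dd .
\end{equation}
By \eqref{ident}, $4T\nabla^\perp v=-v\nabla^2v\nabla^\perp v=O(\dd)$. Taking the scalar product with $n$ gives $n^\perp\cdot\nabla v=O(\dd)$. Put $v_n:=n\cdot\nabla v$ and
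\begin{equation}\nonumber
\xi:=\frac{v_n\nabla v-v\nabla v_n}{v^2+v_n^2}=\frac{4Tn-v\sum_jv_{,j}\nabla n_j}{4\tr T+vg-(n^\perp\cdot\nabla v)^2}.
\end{equation}
For small $c_0$ the denominator is bounded below in $\Omega$. The first expression shows that $\xi$ is locally the gradient of the polar angle of $(v_n,v)$. In the second expression, the numerator is $4(\tr T)n+O(\dd)$, the denominator is $4\tr T+O(\dd)$, and both have gradient $O(\dd)$. Therefore
\begin{equation}\label{xi}
\operatorname{curl}\xi=0,\qquad|\xi-n|+|\nabla\xi|\lesssim\dd\qquad\text{in }\Omega .
\end{equation}
Replacing $n$ by $-n$ replaces $\xi$ by $-\xi$.

\medskip
{\bf Step 3: An entropy.} We identify $\R^2$ with $\mathbb C$, and write $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. The condition $\operatorname{curl}\xi=0$ reads $\partial\xi=\bar\partial\bar\xi$, and so
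\begin{equation}\nonumber
\bar\partial\big(6\xi^2-4\xi^3\bar\xi\big)+\partial\big(\xi^4\big)=12\big(1-|\xi|^2\big)\,\xi\,\bar\partial\xi=O(\dd^2).
\end{equation}
Let $\zeta:=\min\{1,(2-\dd/c_0)_+\}$. The functions $f_1:=\zeta(6\xi^2-4\xi^3\bar\xi)$ and $f_2:=\zeta\xi^4$ are even in $\xi$. Extended by zero, they are well-defined bounded Lipschitz functions on $\T_L$. Since $\nabla\zeta$ is bounded and vanishes where $\dd<c_0$, \eqref{defect} shows that $m:=\bar\partial f_1+\partial f_2$ satisfies $\|m\|_1\lesssim F$.

For $\ell\ge1$ let
\begin{equation}\nonumber
V(f):=\int\varphi_\ell(y)\,\|f(\cdot+y)-f\|_2^2\ud y=2\sum_k\big(1-\hat\varphi(\ell k)\big)|\hat f(k)|^2,
\end{equation}
where $\hat\varphi(k)=\int\varphi e^{-ik\cdot x}\ud x$. Viewing $k\ne0$ as a complex number, we have $k\hat f_1+\bar k\hat f_2=-2i\hat m$ and
\begin{equation}\nonumber
|\hat f_1|^2-|\hat f_2|^2=\operatorname{Re}\Big[\big(k\hat f_1+\bar k\hat f_2\big)\,\overline{\big(\hat f_1/\bar k-\hat f_2/k\big)}\Big].
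\end{equation}
Up to constants, $(1-\hat\varphi(\ell k))/k$ and $(1-\hat\varphi(\ell k))/\bar k$ are the Fourier transforms of the kernel $\frac1x-\frac1x*\varphi_\ell$ and of its conjugate. By the mean value property this kernel vanishes for $|x|>\ell$, and by scaling its $L^1(\R^2)$ norm is $C\ell$. Parseval's identity now gives
\begin{equation}\label{Vest}
|V(f_1)-V(f_2)|\lesssim\ell\,\|m\|_1\big(\|f_1\|_\infty+\|f_2\|_\infty\big)\lesssim\ell F .
\end{equation}

We set $n:=e_1$ outside $\Omega$, and let $q:=n^2$ be the complex square. Since $\dd\gtrsim1$ where $\zeta\ne1$, the first relation in \eqref{nest} and the estimate $|f_1-2q|+|f_2-q^2|\lesssim\dd$ hold on all of $\T_L$. Complex numbers of modulus one satisfy $4|q-q'|^2-|q^2-q'^2|^2=|q-q'|^4$. Hence \eqref{Vest} implies
\begin{equation}\label{qest}
\int\varphi_\ell(y)\,\|q(\cdot+y)-q\|_4^4\ud y=V(2q)-V(q^2)\lesssim\ell F+\sqrt F .
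\end{equation}

\medskip
{\bf Step 4: Conclusion.} Let $\ell_0:=\min\{\kappa^{-1/2},L\}$, and suppose that $F\le\epsilon^2/\ell_0$ for some $\epsilon\in(0,1)$. We take $\ell:=\ell_0/\epsilon$. Since $|n^\perp(x)\cdot n(x+y)|=\frac12|q(x+y)-q(x)|$, the relations \eqref{nest} and \eqref{qest} give
\begin{equation}\label{tangential}
\fint n^\perp\cdot(T*\varphi_\ell)\,n^\perp\lesssim\big(\ell F+\sqrt F\big)^{1/2}\lesssim\epsilon^{1/2}.
\end{equation}
On the other hand, $T*\varphi_\ell$ is close to $\gamma I$. If $\ell_0=\kappa^{-1/2}$, then \eqref{system} and the bound $|k||\hat\varphi(\ell k)|^2\lesssim1/\ell$ give
\begin{equation}\nonumber
\|T*\varphi_\ell-\gamma I\|_1\lesssim\sqrt F+\big(F/(\kappa\ell)\big)^{1/2}+\ell^{-2}\lesssim\epsilon .
\end{equation}
If $\ell_0=L$, we reach the same bound $O(\epsilon)$ because $T$ is bounded, $|\fint T-\gamma I|\lesssim\sqrt F$, and $|\hat\varphi(\ell k)|\lesssim L/\ell=\epsilon$ for all nonzero frequencies $k$.

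Thus \eqref{tangential} yields $\gamma\lesssim\epsilon^{1/2}$. This proves $F\gtrsim1/\ell_0\sim\kappa^{1/2}+L^{-1}$.

\subsection{Deformations with a short period}\label{ss:period}

Now assume (P). Replacing $b$ by a multiple, we may suppose that $P:=|b|\in[\Lambda/2,\Lambda]$. The frequencies of $\nabla u\otimes\nabla u$ satisfy $k\cdot b\in2\pi\Z$. Deleting all other Fourier modes of $w$ does not increase $F$, so we may also suppose that $w(\cdot+b)=w$.

We regard all functions as defined on $\R^2$ and rotate the coordinates so that $b=(0,P)$. From here on a bar denotes the mean over a period in $x_2$. We define
\begin{equation}\nonumber
\ee:=|\varepsilon|^2+|\nabla(u-v)|^2+g^2,\qquad S(x):=\int_x^{x+1}\Big(\tfrac12\overline{\nabla u\otimes\nabla u}-\gamma I\Big)\ud x_1=\int_x^{x+1}\big(\bar\varepsilon-e(\bar w)\big)\ud x_1 .
\end{equation}
By \eqref{basic}, $\fint\ee\lesssim F$. The following lemma is proved in Section~\ref{pf:lemma}.

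\begin{lemma}\label{lm:strip}
Consider a sequence of such deformations, with periods $P_j\to P>0$, and points $s_j\in\R$ with $\int_{s_j-1}^{s_j+2}\bar\ee_j\ud x_1\to0$. Then a subsequence of $S_j(s_j)$ converges to an element of the finite set
\begin{equation}\nonumber
\Sigma:=\Big\{\gamma\Big(\frac{\nu\otimes\nu}{\nu_2^2}-I\Big):\ |\nu|=1,\ P\nu_2\in2\pi\Z\setminus\{0\}\Big\}.
\end{equation}
\end{lemma}

Let again $\ell_0:=\min\{\kappa^{-1/2},L\}$. The frequencies of the barred functions lie on one line of the dual lattice of $\T_L$. Hence these functions have a common period in $[L/2,L]$, and their mean over it is the mean over $\T_L$. If $\ell_0=L$, let $Y$ be this period. Otherwise let $Y:=\kappa^{-1/2}$.

The mean square of the function $x\mapsto\fint_x^{x+Y}e(\bar w)$ is zero in the first case, and is $O([w]^2/Y)=O(F\ell_0)$ in the second. By averaging over $x$ we therefore find an interval $\mathcal I=[x,x+Y]$ with
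\begin{equation}\label{interval}
\Big|\fint_{\mathcal I}S\Big|^2+\int_{x-1}^{x+Y+2}\bar\ee\ud x_1\lesssim F\ell_0 .
\end{equation}

Suppose that the lower bound in Theorem~\ref{thm2} fails under (P). Then there is a sequence of parameters and deformations with $F\ell_0\to0$ and $P_j\to P$. By \eqref{interval} and Lemma~\ref{lm:strip}, $\Sigma$ is not empty and $\sup_{\mathcal I_j}\dist(S_j,\Sigma)\to0$. Since $S_j$ is continuous and $\Sigma$ is finite, $S_j$ is uniformly close on $\mathcal I_j$ to a single element of $\Sigma$. By \eqref{interval} it follows that $0\in\Sigma$. This is impossible, because every element of $\Sigma$ has the eigenvalue $-\gamma$. The proof of Theorem~\ref{thm2} is complete.

\section{Scalar parabolic problem (proof of Theorem~\ref{thm:rho})}\label{sect:scalar}

We first turn the equation $\inc(\rho\,n\otimes n)=0$ into a heat equation. Then we look for an initial datum which is reproduced by the flux through the ends of the band. Some heat reaches the outer circle and is lost, but the loss is exponentially small in $R$. Throughout, $R$ is large and constants do not depend on $R$.

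\subsection{The heat equation in a band}

We use the coordinates
\begin{equation}\nonumber
X(s,\tau):=z+Re^{\tau/R}\Big(\sin\frac sR,\,-\cos\frac sR\Big).
\end{equation}
As $R\to\infty$, $X(s,\tau)\to(s,1-\tau)$ locally uniformly with all derivatives. By the implicit function theorem there are smooth functions $\sigma,\beta$ on $[0,\frac12]$, converging in $C^1$ to $3$ and to $1-\tau$, such that
\begin{equation}\label{glue}
X(\sigma(\tau),\tau)=JX(\beta(\tau),0).
\end{equation}
Then $B=X(Q)$, where $Q:=\{|s|<\sigma(\tau),\ 0<\tau<\frac12\}$, and $\delta\circ X\sim\sigma(\tau)-|s|$ in $Q$. We may assume that
\begin{equation}\nonumber
\tfrac52\le\sigma\le\tfrac72,\qquad|\sigma'|\le1,\qquad\tfrac14\le\beta\le\tfrac54,\qquad\beta'\le-\tfrac12 .
\end{equation}

In polar coordinates about $z$ we have $n^\perp\cdot\nabla^2\psi\,n^\perp=r^{-2}\psi_{,\vartheta\vartheta}+r^{-1}\psi_{,r}$. Since $\ud x=e^{2\tau/R}\ud s\ud\tau$, the function $\tilde\psi:=\psi\circ X$ satisfies
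\begin{equation}\label{polar}
\big(n^\perp\cdot\nabla^2\psi\,n^\perp\big)\ud x=\big(\tilde\psi_{,ss}+R^{-1}\tilde\psi_{,\tau}\big)\ud s\ud\tau .
\end{equation}

Let $\mathcal F$ be the set of bounded, even, non-negative measurable functions supported in $[-\frac32,\frac32]$, and write $|f|_1=\int|f|\ud s$. For $f\in\mathcal F$ let $q_f$ be the bounded solution of
\begin{equation}\label{heat}
q_{,\tau}=R\,q_{,ss}\ \text{ in }Q,\qquad q(\pm\sigma(\tau),\tau)=0,\qquad q(\cdot,0)=f .
\end{equation}
This is a standard Dirichlet problem, as one sees by using $s/\sigma(\tau)$ as the space variable. The solution is even in $s$, is smooth up to the boundary for $\tau>0$, and satisfies $0\le q_f\le\|f\|_\infty$. Its mass and its flux through one end are
\begin{equation}\nonumber
m_f(\tau):=\int q_f(s,\tau)\ud s,\qquad j_f(\tau):=-R\,\partial_sq_f(\sigma(\tau),\tau)\ge0 .
\end{equation}
They are related by $m_f'=-2j_f$.

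\begin{lemma}\label{lm:heat}
For $f\in\mathcal F$ we have
\begin{gather}
q_f(s,\tau)\le4|f|_1\big(\sigma(\tau)-|s|\big)\quad\text{for }|s|\ge2,\qquad j_f\le4R|f|_1,\label{barrier}\\
(1-8R\tau)|f|_1\le m_f(\tau)\le Ce^{-R\tau/8}|f|_1 .\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
At distance at least $\frac12$ from its pole, the heat kernel on $\R$ is at most $1$ at all times. Comparison with the solution on the whole line gives $q_f(2,\tau)\le|f|_1$.

In the region $2\le s\le\sigma(\tau)$ put $y:=\sigma(\tau)-s\in[0,\frac32]$. The function $y(4-y)$ is non-negative, is at least $1$ at $s=2$, and satisfies
\begin{equation}\nonumber
(\partial_\tau-R\partial_s^2)\big(y(4-y)\big)=(4-2y)\sigma'+2R\ge0 .
\end{equation}
Since $f$ vanishes for $s\ge2$, the maximum principle gives $q_f\le|f|_1\,y(4-y)$. This proves \eqref{barrier}, and with it the lower bound in \eqref{mass}.

For the upper bound we integrate by parts and drop the boundary terms, which are non-positive:
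\begin{equation}\nonumber
\frac{\mathrm d}{\mathrm d\tau}\int q_f\cos\frac{\pi s}8\ud s\le-R\Big(\frac\pi8\Big)^2\int q_f\cos\frac{\pi s}8\ud s .
\end{equation}
The cosine is bounded below for $|s|\le\frac72$, and $(\pi/8)^2>1/8$.
\end{proof}

\subsection{Matching the bands}

Using \eqref{glue}, we transfer the flux through the ends to the inner circle. Let $Kf$ be the even function with
\begin{equation}\nonumber
Kf(\beta(\tau))\,|\beta'(\tau)|=j_f(\tau)\qquad\text{for }0<\tau<\tfrac12,
\end{equation}
which vanishes outside $\pm\beta((0,\frac12))$. The map $K:\mathcal F\to\mathcal F$ is additive and positively homogeneous, and $|Kf|_1=|f|_1-m_f(\frac12)$. By Lemma~\ref{lm:heat},
\begin{equation}\nonumber
\|Kf\|_\infty\le8R|f|_1,\qquad\big(1-Ce^{-R/16}\big)|f|_1\le|Kf|_1\le|f|_1 .
\end{equation}
Take any $f_0\in\mathcal F$ with $|f_0|_1=1$, and set
\begin{equation}\nonumber
f:=\frac1N\sum_{i=1}^NK^if_0,\qquad N:=\big\lceil e^{R/32}\big\rceil .
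\end{equation}
Since $Ne^{-R/16}\to0$ and $Kf-f=(K^{N+1}f_0-Kf_0)/N$, we have
\begin{equation}\label{fixed}
\tfrac12\le|f|_1\le1,\qquad\|f\|_\infty\le8R,\qquad|Kf-f|_1\le2e^{-R/32}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rho}}

With this $f$ we define $\rho$ by $\rho\circ X:=\mu Rq_f$, where $\mu>0$ is a normalizing constant.

\medskip
{\bf Step 1: The mean.} The symmetric matrix $\fint M_\rho$ is invariant under rotation by $\pi/2$, so it is a multiple of $I$. We choose $\mu$ so that it equals $I$, that is, $\int_B\rho=16$. By \eqref{mass} and \eqref{fixed}, $R\int_0^{1/2}m_f\ud\tau\ge\frac1{32}$. Hence $\mu\lesssim1$.

\medskip
{\bf Step 2: Pointwise bounds.} Let $(s,\tau)\in Q$ and $y:=\sigma(\tau)-|s|$. We use \eqref{barrier} for $|s|\ge2$, and $q_f\le8R$ for $|s|\le2$. This gives $q_f\lesssim Ry$, which is the first bound in \eqref{rho1}.

Put $\varrho:=\frac14\min\{y,\sqrt{R\tau}\}\le1$. The cylinder $\{|s'-s|\le\varrho,\ \tau-\varrho^2/R\le\tau'\le\tau\}$ lies in $Q$, and $q_f\lesssim Ry$ on it. The interior estimates for the heat equation give
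\begin{equation}\nonumber
|\partial_sq_f|+|\partial_\tau q_f|\lesssim Ry\Big(\frac1\varrho+\frac R{\varrho^2}\Big)\lesssim R^2\Big(\frac1y+\frac1\tau\Big).
\end{equation}
Since $\dist(X(s,\tau),\partial B)\lesssim\min\{y,\tau\}$, the second bound in \eqref{rho1} follows.

\medskip
{\bf Step 3: Compatibility.} The distribution $\inc M_\rho$ is $\Gamma$-invariant. Averaging the test function $\psi$ over the finite group $\Gamma/8\Z^2$ does not increase $\|\psi\|_\infty$, so we may assume that $\psi$ is $\Gamma$-invariant. Then the eight bands contribute equally. By \eqref{polar}, \eqref{heat} and integration by parts,
\begin{align*}
\frac1{8\mu}\langle\inc M_\rho,\psi\rangle&=\iint_Qq_f\big(R\tilde\psi_{,ss}+\tilde\psi_{,\tau}\big)\ud s\ud\tau\\
&=\sum_\pm\int_0^{1/2}j_f(\tau)\,\tilde\psi(\pm\sigma(\tau),\tau)\ud\tau-\int f(s)\,\tilde\psi(s,0)\ud s+\int(q_f\tilde\psi)(s,\tfrac12)\ud s .
\end{align*}
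By \eqref{glue} and the invariance of $\psi$, we have $\tilde\psi(\pm\sigma(\tau),\tau)=\tilde\psi(\pm\beta(\tau),0)$. So the first term on the right equals $\int Kf(s)\,\tilde\psi(s,0)\ud s$. Using \eqref{fixed} and \eqref{mass}, we conclude that
\begin{equation}\nonumber
|\langle\inc M_\rho,\psi\rangle|\lesssim\big(|Kf-f|_1+m_f(\tfrac12)\big)\|\psi\|_\infty\lesssim e^{-R/32}\|\psi\|_\infty .
\end{equation}
This proves \eqref{rho2}, and completes the proofs of Theorems~\ref{thm:rho} and~\ref{thm1}.\qed

\section{Proof of Lemma~\ref{lm:strip}}\label{pf:lemma}

We use the notation of Section~\ref{ss:period}. After a translation we may assume that $s_j=0$. We work in the strip $\Omega:=(-1,2)\times\R$ and pass to subsequences without relabeling.

\medskip
{\bf Step 1: Compactness.} Since $w_j$ is periodic in $x_2$,
\begin{equation}\nonumber
\tfrac12\overline{(\partial_2u_j)^2}-\gamma=(\bar\varepsilon_j)_{22}\to0\qquad\text{in }L^2(-1,2).
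\end{equation}
Hence $\partial_2v_j$ is bounded in $L^2_{loc}(\Omega)$, and by the Poincar\'e inequality in $x_2$ so is $v_j-\bar v_j$. Moreover $(\Delta+1)(v_j-\bar v_j)=g_j-\bar g_j\to0$ in $L^2_{loc}(\Omega)$. By interior elliptic estimates, $v_j-\bar v_j\to\psi$ in $H^1_{loc}(\Omega)$. The limit is $P$-periodic in $x_2$ and satisfies
\begin{equation}\label{psi}
\Delta\psi+\psi=0,\qquad\overline{\psi_{,2}^2}=2\gamma .
\end{equation}
Since $\bar v_j''+\bar v_j\to0$ in $L^2(-1,2)$, there are $c_j\ge0$ and $U_j=\cos(x_1+\vartheta_j)$ with $\bar v_j-c_jU_j\to0$ in $H^1(-1,2)$. We may assume that $U_j\to U=\cos(x_1+\vartheta)$. Altogether,
\begin{equation}\nonumber
\nabla u_j-c_j\nabla U_j\to\nabla\psi\qquad\text{in }L^2_{loc}(\Omega).
\end{equation}

We have $\inc(\nabla u_j\otimes\nabla u_j)=2\inc\varepsilon_j\to0$ in distributions, and $\inc(\nabla U_j\otimes\nabla U_j)=0$. If $c_j\to\infty$, we divide by $c_j$ and obtain in the limit
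\begin{equation}\nonumber
0=\inc(\nabla U\otimes\nabla\psi+\nabla\psi\otimes\nabla U)=-2U_{,11}\psi_{,22}.
\end{equation}
Then $\psi_{,22}=0$, and so $\psi_{,2}=0$ by periodicity. This contradicts \eqref{psi}.

Thus we may assume that $c_j\to c<\infty$. Then $\nabla u_j\to\nabla V$ in $L^2_{loc}(\Omega)$, where $V:=cU+\psi$ satisfies
\begin{equation}\label{limit}
\Delta V+V=0,\qquad\det\nabla^2V=-\tfrac12\inc(\nabla V\otimes\nabla V)=0 .
\end{equation}

\medskip
{\bf Step 2: The limit is a plane wave.} By \eqref{limit}, $V$ is real analytic and $|\nabla^2V|^2=(\Delta V)^2=V^2$. Applying the Laplacian to this identity gives
\begin{equation}\label{bochner}
|\nabla^3V|^2=|\nabla V|^2=|\nabla\Delta V|^2 .
\end{equation}
In a small disc where $V\ne0$ we can write $\nabla^2V=-V\,\nu\otimes\nu$ with a smooth unit field $\nu$. Let $t:=\nu^\perp$, and denote the components of $\nabla^3V$ in the frame $(\nu,t)$ by subscripts.

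Differentiating $\det\nabla^2V=0$ gives $V_{tt\nu}=V_{ttt}=0$. Then \eqref{bochner} reads $V_{\nu\nu\nu}^2+3V_{\nu\nu t}^2=V_{\nu\nu\nu}^2+V_{\nu\nu t}^2$, so $V_{\nu\nu t}=0$. Hence every component of $\nabla^3V$ which involves $t$ vanishes. Differentiating $\nabla^2V\,t=0$, we see that $t$ is constant. Moreover $t\cdot\nabla V=-t\cdot\nabla\Delta V=0$. Therefore $V=A\cos(\nu\cdot x+\vartheta')$ in the disc, with constants $A$ and $\vartheta'$, and by analyticity in all of $\Omega$.

By \eqref{psi} and periodicity, $P\nu_2\in2\pi\Z\setminus\{0\}$ and $A^2\nu_2^2=4\gamma$. Finally, the strong convergence of $\nabla u_j$ gives
\begin{equation}\nonumber
S_j(0)\to\frac{A^2}4\,\nu\otimes\nu-\gamma I\in\Sigma ,
\end{equation}
which proves the lemma.\qed

\begin{thebibliography}{99}

\bibitem{Aharoni} H.~Aharoni, D.~V.~Todorova, O.~Albarr\'an, L.~Goehring, R.~D.~Kamien and E.~Katifori, \emph{The smectic order of wrinkles}, Nat. Commun. \textbf{8} (2017), 15809.

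\bibitem{AB} B.~Audoly and A.~Boudaoud, \emph{Buckling of a stiff film bound to a compliant substrate, Parts I--III}, J. Mech. Phys. Solids \textbf{56} (2008), 2401--2458.

\bibitem{Bella} P.~Bella, \emph{The transition between planar and wrinkled regions in a uniaxially stretched thin elastic film}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 623--672; arXiv:1404.6243.

\bibitem{BK} P.~Bella and R.~V.~Kohn, \emph{Wrinkles as the result of compressive stresses in an annular thin film}, Comm. Pure Appl. Math. \textbf{67} (2014), 693--747.

\bibitem{BK2} P.~Bella and R.~V.~Kohn, \emph{Wrinkling of a thin circular sheet bonded to a spherical substrate}, Philos. Trans. Roy. Soc. A \textbf{375} (2017), 20160157.

\bibitem{BM} P.~Bella and R.~Marziani, \emph{$\Gamma$-convergence for plane to wrinkles transition problem}, arXiv:2312.06469.

\bibitem{Cai} S.~Cai, D.~Breid, A.~J.~Crosby, Z.~Suo and J.~W.~Hutchinson, \emph{Periodic patterns and energy states of buckled films on compliant substrates}, J. Mech. Phys. Solids \textbf{59} (2011), 1094--1114.

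\bibitem{CH} X.~Chen and J.~W.~Hutchinson, \emph{Herringbone buckling patterns of compressed thin films on compliant substrates}, J. Appl. Mech. \textbf{71} (2004), 597--603.

\bibitem{DKMO} A.~DeSimone, R.~V.~Kohn, S.~M\"uller and F.~Otto, \emph{A compactness result in the gradient theory of phase transitions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 833--844.

\bibitem{GMPS} M.~Goldman, B.~Merlet, M.~Pegon and S.~Serfaty, \emph{Compactness and structure of zero-states for unoriented Aviles--Giga functionals}, arXiv:2112.04959.

\bibitem{HHS} Z.~Y.~Huang, W.~Hong and Z.~Suo, \emph{Nonlinear analyses of wrinkles in a film bonded to a compliant substrate}, J. Mech. Phys. Solids \textbf{53} (2005), 2101--2118.

\bibitem{JK} W.~Jin and R.~V.~Kohn, \emph{Singular perturbation and the energy of folds}, J. Nonlinear Sci. \textbf{10} (2000), 355--390.

\bibitem{KN} R.~V.~Kohn and H.-M.~Nguyen, \emph{Analysis of a compressed thin film bonded to a compliant substrate: the energy scaling law}, J. Nonlinear Sci. \textbf{23} (2013), 343--362.

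\bibitem{LP} A.~Lorent and G.~Peng, \emph{Regularity of the eikonal equation with two vanishing entropies}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 481--516.

\bibitem{Marziani} R.~Marziani, \emph{Wrinkling in the Lam\'e problem: a $\Gamma$-convergence approach}, arXiv:2605.19598.

\bibitem{Stein} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Tobasco} I.~Tobasco, \emph{Curvature-driven wrinkling of thin elastic shells}, Arch. Ration. Mech. Anal. \textbf{239} (2021), 1211--1325.

\end{thebibliography}

\end{document}
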